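\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\title{Solution operators for convolution equations on arbitrary convex sets in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\CC{\mathbb C}
\def\cA{\mathcal A}
\def\cF{\mathcal F}
\def\hm{\widehat\mu}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}

\begin{document}
\maketitle

\begin{abstract}
We characterize the convolution operators that have a continuous linear right inverse on the germs of analytic functions on a convex subset of the complex plane. The convex set is arbitrary, and surjectivity is not assumed. The criterion consists of a lower bound for the symbol, a Dini condition on the boundary in the limit directions of the zeros of the symbol, and a condition on the endpoints of boundary segments.

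\medskip
{\bf Keywords:} convolution equation, germs of analytic functions, continuous linear right inverse, Dini condition
\end{abstract}

\section{Introduction}

Let $Q\subset\CC$ be a nonempty convex set and $K\subset\CC$ a convex compact set. We write $A(M)$ for the space of germs of analytic functions on $M$. A nonzero functional $\mu\in A(K)'$ defines the convolution operator
\[
T_\mu:A(Q+K)\to A(Q),\qquad T_\mu(g)(z)=\mu_w(g(z+w)).
\]
This paper determines when $T_\mu$ has a continuous linear right inverse (CLRI).

For $Q=\CC$ it always has one, as K.~D.~Schwerdtfeger and B.~A.~Taylor showed (see \cite{Tay}). Criteria in terms of conformal maps are due to S.~Momm \cite{Mo92}, \cite{Mo94} for convex domains and to S.~N.~Melikhov and S.~Momm \cite{MM97} for convex compact sets. Real analytic functions were treated by M.~Langenbruch \cite{La}, polygonal sets by Yu.~F.~Korobeinik \cite{Kor}, and locally closed convex sets in \cite{MM00}. The work closest to ours is that of S.~N.~Melikhov and L.~V.~Khanina \cite{MK1}, \cite{MK2}, \cite{MK3}, which continues \cite{BM}. It concerns surjective operators and sets $Q$ with a countable basis of convex neighborhoods. Theorem~1 of \cite{MK2} gives a criterion when $Q$ is bounded and a sufficient condition when $Q$ is unbounded. Both involve an interior and an exterior conformal map.

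Our main result (Theorem~1 in \S\,4.2) is a criterion for every convex set $Q\ne\CC$ and every $\mu\neq0$. The set may be unbounded or have no interior, and nothing is assumed about $Q\cap\partial Q$. Conformal maps are replaced by an explicit integral along supporting lines, of the kind familiar from the theory of angular derivatives \cite[Ch.~11]{Pom}. It follows that the sufficient condition of \cite{MK2} is also necessary, and that its interior and exterior parts reduce to a single condition.

The use of families of subharmonic functions in such problems goes back to \cite{LM}, \cite{Mo94}, and condition (i) of Lemma~3.3 is modeled on the condition $SH$ of \cite{MK1}. The harmonic majorants in Lemma~4.2 are a standard device in division problems, also used in \cite{MK1}. Interpolation on groups of zeros goes back to \cite{BT}. The main new steps are Lemmas~3.1--3.3, which tie these families directly to the geometry of $Q$.

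\section{The dual form of the problem}

Put $S:=\{z\,|\,|z|=1\}$, $H_M(z):=\sup_{w\in M}\re(wz)$ and, for $\Theta\subset S$, $\Gamma(\Theta):=\{ta\,|\,t\ge0,\ a\in\Theta\}$. The family of nonempty convex compact subsets of a set $G$ is denoted by $CC(G)$. The letter $C$ stands for various constants.

From now on $Q\ne\CC$. The problem and our conditions are invariant under translations of $Q$, so we assume that $0$ lies in the relative interior of $Q$. Then
\begin{equation}\label{shrink}
s\overline Q\subset Q,\qquad 0\le s<1 .
\end{equation}

For convex $G$, the space $A(G)$ is the locally convex inductive limit of the Fr\'echet spaces $A(U)$ over all open $U\supset G$. In particular, it is barrelled. If $q\in G$, then $\{z\,|\,[q,z]\subset U\}$ is a star-shaped neighborhood of $G$, so polynomials are dense in $A(G)$ by Runge's theorem. We therefore identify $\nu\in A(G)'$ with its Laplace transform $\widehat\nu(z):=\nu_w(e^{wz})$ and write $\langle g,\widehat\nu\rangle:=\nu(g)$. The transpose of $T_\mu$ is multiplication by $\hm$.

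For a convex compact set $L$, the space $A(L)$ is reflexive. Its strong dual is the Fr\'echet space $\cA_L$ of entire functions $f$ such that
\[
\|f\|_{L,\eps}:=\sup_{z\in\CC}|f(z)|e^{-H_L(z)-\eps|z|}<\infty\quad\text{for all }\eps>0 .
\]
Put $\cA_G:=\bigcup_{L\in CC(G)}\cA_L$. Let $B\not\subset\{0\}$ be bounded in some $\cA_L$. By P\'olya's theorem \cite[Ch.~I]{Lev}, applied to the $\ell^\infty(B)$-valued function $(f(z))_{f\in B}$, there is a smallest such $L=:L(B)$. It is the smallest convex compact set outside which the Borel transform of this function is analytic.

Part (i) of the next lemma is a form of a theorem of A.~Martineau \cite{Mar}. We include a proof for convex sets.

\begin{lemma}\label{dual}
Let $G\subset\CC$ be convex and nonempty.
\begin{itemize}
\item[(i)] A set $B\subset A(G)'$ is equicontinuous if and only if it is bounded in $\cA_L$ for some $L\in CC(G)$. Moreover, $A(G)'=\cA_G$.
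\item[(ii)] Let $Y$ be a metrizable locally convex space, and let a linear map $\Lambda:Y\to\cA_G$ take bounded sets to equicontinuous sets. Then $\Lambda$ maps $Y$ continuously into $\cA_L$ for some $L\in CC(G)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): The restrictions $A(G)\to A(L)$ are continuous. This gives sufficiency and the inclusion $\cA_G\subset A(G)'$. Let $B\not\subset\{0\}$ be equicontinuous and let $U\supset G$ be a simply connected domain. On $A(U)$ the elements of $B$ are represented by uniformly bounded measures on a compact set $X\subset U$ with connected complement. Their Cauchy transforms continue the Borel transform to $\CC\setminus X$. Taking for $U$ the plane and half-planes, we see that $L(B)$ is defined and lies in $\overline G$.

Suppose that an extreme point $w$ of $L(B)$ is not in $G$. Choose a closed ray $\ell$ from $w$ with $\ell\cap\overline G=\{w\}$ and take $U=\CC\setminus\ell$. The Borel transform continues along $\ell$ to a neighborhood $V$ of $w$, which we may choose with $V\setminus L(B)$ connected. It is then analytic outside $\conv(L(B)\setminus V)$. This set omits $w$, contrary to minimality. So $G$ contains all extreme points of $L(B)$, and $L(B)\subset G$.

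(ii): We may assume $\Lambda\ne0$. Let $Z$ be the union of the sets $L(\Lambda B)$ over bounded $B\subset Y$. Choose bounded sets $B_n$ such that $\bigcup L(\Lambda B_n)$ is dense in $Z$, and then $c_n>0$ such that $B:=\bigcup c_nB_n$ is bounded. We get $Z\subset L:=L(\Lambda B)\subset G$. Thus $\Lambda:Y\to\cA_L$ is bounded, hence continuous.
\end{proof}

\begin{lemma}\label{left}
The following are equivalent:
\begin{itemize}
\item[(i)] $T_\mu$ has a CLRI.
\item[(ii)] There is a linear map $\Lambda:\cA_{Q+K}\to\cA_Q$ with $\Lambda(\hm f)=f$ for $f\in\cA_Q$, which maps each $\cA_M$, $M\in CC(Q+K)$, continuously into some $\cA_L$, $L\in CC(Q)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii): Apply Lemma~\ref{dual} to the transpose of a CLRI.

(ii)$\Rightarrow$(i): Let $g\in A(Q)$. By reflexivity, the functional $f\mapsto\langle g,\Lambda f\rangle$ on $\cA_M$ is given by an element of $A(M)$. Its derivatives at $w\in M$ are $\langle g,\Lambda(z^ne^{wz})\rangle$, so they do not depend on $M$. We obtain a section of the sheaf of analytic functions over $Q+K$. It is continuous, since a convergent sequence in $Q+K$ and its limit lie in one set $M$. A continuous section over a subset of a metric space extends to a neighborhood. Hence it defines $Rg\in A(Q+K)$ with $\langle Rg,f\rangle=\langle g,\Lambda f\rangle$. The linear map $R$ is continuous because $\Lambda$ preserves equicontinuity, and $T_\mu Rg=g$.
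\end{proof}

The last lemma follows from H\"ormander's extension theorem \cite[Theorem~15.1.3]{Ho}, applied to the subspace $\{0\}$ of $\CC$ and the weight $2\varphi(\lambda+\cdot)$, and from the mean value inequality.

\begin{lemma}\label{horm}
Let $\varphi$ be subharmonic and Lipschitz in $\CC$, and let $\lambda\in\CC$. There is an entire function $g$ with $g(\lambda)=1$ and
\[
\log|g(z)|\le\varphi(z)-\varphi(\lambda)+3\log(1+|z-\lambda|)+C,\qquad z\in\CC,
\]
where $C$ depends only on the Lipschitz constant of $\varphi$.
\end{lemma}

\section{Geometric form of the subharmonic conditions}

\subsection{Characteristics of the boundary of a convex set}

\begin{definition}
(a) For $a\in S$ let $F_a:=\{w\in\overline Q\,|\,\re(wa)=H_Q(a)\}$ be the corresponding face of $\overline Q$, which may be empty. Put $\omega:=Q\cap\partial Q$ and $S_\omega:=\{a\in S\,|\,F_a\cap Q\ne\emptyset\}$. Let $F_a^*:=F_a\cap Q$ if $a\in S_\omega$, and $F_a^*:=F_a$ otherwise. Define
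\[
I_Q(w,a):=\int_{-1}^1\frac{\dist(w+i\bar as,\,Q)}{s^2}\,ds\quad(w\in F_a),
\]
\[
J_Q(a):=\inf_{w\in F_a^*}\big(|w|+I_Q(w,a)\big),\qquad\inf\emptyset:=+\infty .
\]
Here $w+i\bar as$ moves along the supporting line. We define $I_G$ and $J_G$ in the same way for any convex set $G$.

(b) For a compact set $\Theta\subset S$ consider two conditions.
\begin{itemize}
\item[(G1)] $J_Q$ is bounded on $\Theta$.
\item[(G2)] If $a\in S_\omega$, $a_n\in\Theta\setminus\{a\}$, $a_n\to a$, $w_n\in F_{a_n}$ and $w_n\to w\in\CC$, then $w\in Q$.
\end{itemize}
\end{definition}

Condition (G2) says the following. If $F_a$ meets $Q$ and $\Theta$ accumulates at $a$ from one side, then the endpoint of $F_a$ on that side, if there is one, belongs to $Q$.

\begin{remark}\label{elem}
(i) If $a_n\to a$, $w_n\in F_{a_n}$ and $w_n\to w$, then $w\in F_a$. The restriction of $H_Q$ to $\{a\in S\,|\,H_Q(a)<\infty\}$ is continuous, because a lower semicontinuous convex function of one variable is continuous on the interval where it is finite.

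(ii) For $w\in F_a$ the function $\rho(s):=\dist(w\pm i\bar as,Q)$, $s\ge0$, is convex, and $0\le\rho(s)\le s$. Hence $\rho(s)/s$ is nondecreasing. The point of $\overline Q$ nearest to $w\pm i\bar as$ is at distance at most $s$ from $w$.

(iii) Fix $a\in S$ and $\tau\in\{1,-1\}$. Let $\prec$ be the lexicographic order on $\CC$ given by the pair $(\re(wa),\tau\re(iwa))$. It is compatible with addition. Put $b_\theta:=ae^{i\tau\theta}$. If $p(X)$ is the greatest point of a compact set $X$, then $H_X(b_\theta)=\re(p(X)b_\theta)+o(\theta)$ as $\theta\to+0$. Consequently,
\begin{equation}\label{lex}
p(X)\prec p(Y)\ \Longrightarrow\ H_X(b_\theta)<H_Y(b_\theta)\ \text{ for all small }\theta>0 .
\end{equation}
\end{remark}

\subsection{Existence of families of subharmonic functions}

The first lemma shows that a subharmonic minorant of a support function cannot touch it at one point of a ray and fall well below it at another, unless the Dini integral is under control.

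\begin{lemma}\label{dini}
For all $C_0,t,\eta>0$ there is $C_1$ with the following property. Let $G$ be closed and convex, $a\in S$ and $|H_G(a)|\le C_0$. Let $v\le H_G$ be subharmonic in $\CC$, with $v(a)=H_G(a)$ and
\[
v(z)\le C_0\ \text{ for }|z|\le2,\qquad v(z)\le tH_G(a)-\eta\ \text{ for }|z-ta|\le\eta .
\]
Then $J_G(a)\le C_1$.
\end{lemma}

\begin{proof}
After a rotation, $a=1$. Write $z=x+iy$. Replacing $G$ and $v$ by $G-w_0$ and $v-\re(w_0z)$, with $|w_0|$ bounded in terms of $C_0$, changes only the constants. So we may assume $H_G(1)=0$.

Now $v\le0$ on the positive axis. A harmonic measure estimate in the two halves of the disc $|z-1|<1$ gives $v\le C|y|$ for $|z-1|\le1/2$. Put
\[
\gamma_\pm:=\limsup_{z\to1,\ \pm y>0}v(z)/|y| .
\]
Then $\gamma_\pm\le C$, and $\gamma_++\gamma_-\ge0$ by the mean value inequality at $1$. Thus $|\gamma_+|\le C$, and a second translation, with $w_0=-i\gamma_+$, makes both $\gamma_+$ and $\gamma_-$ nonnegative. Since $v\le H_G$, the convex function $s\mapsto H_G(1+is)$ now has its minimum at $0$. So $H_G$ has a local, hence global, minimum at $1$. This means that $H_G\ge0$, that is, $0\in G$.

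By symmetry it suffices to bound $\int_0^1\rho(s)s^{-2}ds$, where $\rho(s):=\dist(-is,G)$. The numbers $\theta_k:=16^k\rho(16^{-k})\in[0,1]$ are nonincreasing, and the integral is at most $(\log16)\sum_{k\ge0}\theta_k$. We have
\begin{equation}\label{sector}
H_G(z)\le16^{-k}y\quad\text{if }x>0,\ 0\le y\le\theta_kx .
\end{equation}
Indeed, let $q=-\xi-is\in G$. Then $\xi\ge0$ and $\re(qz)=sy-\xi x$, so only the case $s>16^{-k}$ needs an argument. In that case $16^{-k}q/s\in G$, whence $\xi\ge\theta_ks$ and $\re(qz)\le0$.

Let $\kappa:=\min(1/10,\eta/t)$ and $D(c,r):=\{z\,|\,|z-c|\le r,\ y\ge0\}$. Call a point $c>0$ \emph{$k$-good} if $\theta_k>0$ and $v\le-16^{1-k}y$ on $D(c,\kappa\theta_kc)$. The point $t$ is $1$-good if $\theta_1>0$. The point $1$ is never $k$-good, since $\gamma_+\ge0$.

Let $c$ be $k$-good and $r:=\kappa\theta_kc$. By \eqref{sector}, $v-16^{-k}y\le0$ on $D(c,3r)$. The maximum principle in the half-annulus $D(c,3r)\setminus D(c,r)$ gives
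\[
v(z)-16^{-k}y\le-16^{1-k}\,\frac y8\left(\frac{9r^2}{|z-c|^2}-1\right)
\]
there, because the right side is harmonic. Hence $v\le-16^{-k}y$ on $D(c,2r)$. If $\theta_{k+1}>0$, it follows that every $c'$ with $|c'-c|\le r/2$ is $(k+1)$-good. This includes every $c'$ with $|\log(c'/c)|\le\kappa\theta_k/4$.

By induction, if $\theta_n>0$, then all $c$ with $|\log(c/t)|\le\frac\kappa4\sum_{k=1}^{n-1}\theta_k$ are $n$-good. The point $1$ is not among them, so $\sum_{k\ge0}\theta_k\le2+4|\log t|/\kappa$.
\end{proof}

For the converse, we associate with $w\in\overline Q$ the compact set
\[
G(w):=\{0\}\cup\{(1-|q-w|^2)\,q\ |\ q\in\overline Q,\ |q-w|\le1\}.
\]
By \eqref{shrink}, $w\in G(w)\subset Q\cup\{w\}$.

\begin{lemma}\label{peak}
For every $C_0>0$ there are $\eta\in(0,1)$, $R>1$ and $C_1$ with the following property. Let $a\in S$, $w\in F_a$, $|w|+I_Q(w,a)\le C_0$ and $H:=H_{G(w)}$. Then there is a subharmonic function $v\le H$ in $\CC$, with Lipschitz constant at most $C_1$, such that $v(a)=H_Q(a)$ and
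\[
v(z)=(1-\eta)H(z)-\eta\quad\text{if }|z|\le1/R\text{ or }|z|\ge R .
\]
\end{lemma}

\begin{proof}
All constants in this proof depend only on $C_0$. For $k\ge0$ put
\[
\theta_k:=2^k\max_\pm\dist(w\pm i\bar a2^{-k},Q)+(C_0+1)2^{-k}.
\]
By Remark~\ref{elem}\,(ii), this sequence decreases and $\sum\theta_k\le C_2$. In particular, $\theta_k\le C_2/(k+1)$. Let $q$ be the point of $\overline Q$ nearest to $w\pm i\bar a2^{-k}$. Then $|q-w|\le2^{-k}$, so the point $(1-|q-w|^2)q\in G(w)$ is within $2^{-k}\theta_k$ of $w\pm i\bar a2^{-k}$. For $z=ae^{x+iy}$ with $|y|\le1$, this gives
\begin{equation}\label{below}
H(z)-\re(wz)\ge e^xm(y),\qquad m(y):=\sup_{k\ge0}2^{-k}(|y|/2-\theta_k)^+ .
\end{equation}
For each $y_0>0$, the function $m$ has a positive lower bound on $|y|\ge y_0$ that depends only on $y_0$ and $C_0$. Also $m(y)\ge4^{-k}$ if $|y|\ge4\theta_k$.

Let $x_k:=8\sum_{j\ge k}\theta_j$. Define a nondecreasing function $\psi$ by $\psi=0$ on $(-\infty,0]$, $\psi=4^{-k-1}$ on $(x_{k+1},x_k]$ and $\psi=1$ on $(x_0,\infty)$. Then
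\begin{equation}\label{step}
\psi(x+2|y|)-4\psi(x)\le m(y).
\end{equation}
Indeed, suppose that the left side is positive and $\psi(x+2|y|)=4^{-k}$. Then $x+2|y|>x_k$ and $x\le x_{k+1}$. Hence $|y|>4\theta_k$ and $m(y)\ge4^{-k}$.

Put
\[
\Psi(x):=\int_0^\infty s\,\psi(x-s)\,ds,\qquad V_0(x,y):=\Psi(x+2|y|)-4\Psi(x).
\]
Since $\Psi''=\psi$ and $\Psi'\ge0$, we have, in the sense of distributions,
\[
\Delta V_0=5\psi(x+2|y|)-4\psi(x)+4\Psi'(x)\delta_0(y)\ge0 .
\]
Thus $V(x,y):=V_0(x,y)+V_0(-x,y)$ is subharmonic, and $V(0,0)=0$. Let $X:=8C_2+1$ and let $P$ be the rectangle $|x|\le X$, $|y|\le1$. Integrating \eqref{step} gives $V\le(X+2)^2m(y)$ on $P$. Moreover, $V(\pm X,0)=-3\Psi(X)\le-3/2$, and the Lipschitz constant of $V$ on $P$ is bounded in terms of $X$. So $V(\pm X,y)\le-1$ for $|y|\le y_0$, where $y_0>0$ is a constant.

On $\Sigma:=\{ae^{x+iy}\,|\,(x,y)\in P\}$ put
\[
v_0(z):=\re(wz)+cV(x,y),\qquad c:=\tfrac12e^{-X}(X+2)^{-2}.
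\]
By \eqref{below}, $H-v_0\ge\max(e^{-X}m(y)/2,\,-cV)$. Hence $v_0\le H$ on $\Sigma$, and $v_0\le H-\eta_0$ on $\partial\Sigma$ with a constant $\eta_0>0$. Also $v_0(a)=\re(wa)=H(a)=H_Q(a)$. Let $R:=e^X$ and choose $\eta\in(0,1)$ so that $\eta(1+H(z))<\eta_0$ for $|z|\le R$. Define $v:=\max(v_0,(1-\eta)H-\eta)$ on $\Sigma$ and $v:=(1-\eta)H-\eta$ elsewhere. The two formulas agree near $\partial\Sigma$, and $H\ge0$. So $v$ has all the required properties.
\end{proof}

\begin{lemma}\label{crit}
For a compact set $\Theta\subset S$ the following are equivalent:
\begin{itemize}
\item[(i)] There are subharmonic functions $u_a$ in $\CC$, $a\in\Theta$, with $u_a(a)\ge0$, such that $\forall L\in CC(Q)$ $\exists L'\in CC(Q)$ $\forall\eps>0$ $\exists\delta>0$:
\[
u_a(z)\le H_{L'}(z)-H_L(a)+\eps|z|-\delta,\qquad z\in\CC,\ a\in\Theta .
\]
\item[(ii)] $\Theta$ satisfies {\rm(G1)} and {\rm(G2)}.
\item[(iii)] There are subharmonic functions $u_a$ in $\CC$, $a\in\Theta$, with a common Lipschitz constant and $u_a(a)=0$, such that $\forall M\in CC(Q+K)$ $\exists L\in CC(Q)$ $\forall\eps>0$ $\exists\delta>0$:
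\[
u_a(z)\le H_L(z)+H_K(a)-H_M(a)+\eps|z|-\delta,\qquad z\in\CC,\ a\in\Theta .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii): We may assume $L'\supset L$. Letting $\eps\to0$ gives $u_a\le H_{L'}-H_L(a)$. Since $Q\ne\CC$, there is $b\in S$ with $H_Q(b)<\infty$. With $C$ independent of $a$ and $L$, we have $u_a\le C$ for $|z|\le2$ and $u_a\le C-H_L(a)$ on $[0,b/2]$. Apply the two-constants theorem in the disc $|z|<2$ slit along this segment. Since $u_a(a)\ge0$, it bounds $H_L(a)$ from above independently of $a$ and $L$. So $H_Q$ is bounded, and therefore continuous, on $\Theta$.

Put $v_a:=u_a+H_Q(a)$. Then
\begin{equation}\label{va}
v_a(z)\le H_{L'}(z)+H_Q(a)-H_L(a).
\end{equation}
Varying $L$, we get $v_a\le H_Q$ and $v_a(a)=H_Q(a)$. The functions $v_a$ are uniformly bounded above for $|z|\le2$.

To prove (G1), fix $a_0\in\Theta$. We claim that there are $t,\eta>0$ such that, for all $a\in\Theta$ near $a_0$,
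\begin{equation}\label{gap}
v_a(z)\le tH_Q(a)-\eta\quad\text{for }|z-ta|\le\eta .
\end{equation}
If $a_0\in S_\omega$, use (i) with $L=\{q\}$, $q\in F_{a_0}\cap Q$, and $\eps=1$. For $a$ near $a_0$ it gives $v_a(z)\le C|z|-\delta/2$, so a small $t=\eta$ will do. If $a_0\notin S_\omega$, take $L=\{0\}$. Then $H_{L'}(a_0)<H_Q(a_0)$, and \eqref{va} gives \eqref{gap} with $\eta=1$ and $t$ large.

Now let $a\in\Theta$ be near $a_0$. If $a\notin S_\omega$, apply Lemma~\ref{dini} to $v_a$ and $G=\overline Q$. If $a\in S_\omega$, take $L=\{q\}$ with $q\in F_a\cap Q$. Then $v_a\le H_{L'}$ and $H_{L'}(a)=H_Q(a)$, so the lemma applies with $G=L'$. In both cases $J_Q(a)\le J_G(a)\le C_1$, where $C_1$ does not depend on $a$. By compactness of $\Theta$, (G1) holds.

Suppose that (G2) fails. The listed properties of $v_a$ are preserved if we translate $Q$ and add the corresponding linear function to $v_a$. After translating, rotating, reflecting and passing to a subsequence, we may assume in this paragraph that $w=0\notin Q$, $a=1$ and $a_n=e^{i\theta_n}$ with $\theta_n\to+0$. Then $H_Q\ge0$, $H_Q(1)=0$ and
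\[
H_Q(a_n)=\re(w_na_n)\le\re(w_n(a_n-1))=o(\theta_n).
\]
So $\re(iq)\le0$ for $q\in F_1$. Since $0\notin Q$, every $q\in Q$ satisfies $q\prec0$ in the order of Remark~\ref{elem}\,(iii) with $\tau=1$. Take $L=\{q\}$ with $q\in F_1\cap Q$. By \eqref{lex} there are $\beta\in(0,\pi/2)$ and $c>0$ with $H_{L'}(e^{i\beta})=-c\sin\beta$. The numbers $d_n:=H_Q(a_n)-\re(qa_n)\ge0$ tend to $0$. By \eqref{va} and the inequality $v_{a_n}\le H_Q$, the function
\[
v_{a_n}(z)+c\im z-d_n\beta^{-1}\arg z
\]
has nonpositive upper limits on the boundary of the angle $0<\arg z<\beta$. By the Phragm\'en--Lindel\"of principle it is nonpositive inside. For large $n$ we obtain
\[
0\le H_Q(a_n)=v_{a_n}(a_n)\le d_n\theta_n/\beta-c\sin\theta_n<0,
\]
a contradiction.

(ii)$\Rightarrow$(iii): Choose $w_a\in F_a^*$, $a\in\Theta$, with $|w_a|+I_Q(w_a,a)\le C_0$. Let $v_a,\eta,R$ be given by Lemma~\ref{peak}, and put $u_a:=v_a-H_Q(a)$. Fix $M\in CC(Q+K)$. The function $d:=H_Q+H_K-H_M$ is continuous and nonnegative on $\Theta$. Put
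\[
\sigma(a):=\min\Big(\eta,\ \frac{d(a)}{R(C_0+1)}\Big),\qquad Z:=\bigcup_{a\in\Theta}(1-\sigma(a))\,G(w_a).
\]
Considering $|z|\le R$ and $|z|\ge R$ separately, we get $v_a-d(a)\le(1-\sigma(a))H_{G(w_a)}\le H_Z$. For $|z|\le1/R$ we even have $v_a\le H_Z-\eta$. Therefore
\[
v_a(z)-d(a)\le H_Z(z)+\eps|z|-\min(\eta,\eps/R).
\]
This is the required estimate with $L:=\conv\overline Z$, provided that $\overline Z\subset Q$.

A nonzero point $p\in\overline Z$ is a limit of points $(1-\sigma(a_n))(1-|q_n-w_{a_n}|^2)q_n$, where we may assume that $a_n\to a$, $w_{a_n}\to w$ and $q_n\to q\in\overline Q$. So $p=(1-\sigma(a))(1-|q-w|^2)q$. By \eqref{shrink}, $p\in Q$ except possibly when $d(a)=0$ and $p=q=w$. In that case take a point of $M$ at which $H_M(a)$ is attained, and write it as $q'+k$ with $q'\in Q$, $k\in K$. Since $d(a)=0$, we have $q'\in F_a$, so $a\in S_\omega$. If $a_n=a$ infinitely often, then $w=w_a\in F_a^*\subset Q$. Otherwise $w\in Q$ by (G2).

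(iii)$\Rightarrow$(i): Take $M=L+K$.
\end{proof}

\section{Conditions for the existence of a right inverse}

\subsection{Lower bounds for the symbol}

\begin{definition}
(a) Let $\lambda_1,\lambda_2,\dots$ be the distinct zeros of $\hm$, ordered by modulus. We denote by $A_{\hm}\subset S$ the set of limit points of the sequence $\lambda_j/|\lambda_j|$. It is empty if there are only finitely many zeros.

(b) We say that $\hm$ satisfies (SD) if there is a convex compact set $N$ with $Q+N\subset Q$ such that, for every $\eps>0$ and all sufficiently large $|z|$,
\[
\max_{|\zeta-z|\le\eps|z|}\log|\hm(\zeta)|\ge H_K(z)-H_N(z)-\eps|z| .
\]
\end{definition}

If $Q$ is bounded, then $N=\{0\}$, and (SD) is the usual requirement that $\hm$ be slowly decreasing (of completely regular growth) with indicator $H_K$.

We need the basic facts about limit sets (see \cite[Ch.~3]{Az} and \cite[Theorem~4.1.9]{Ho}). Write $u^t(z):=u(tz)/t$. Every sequence $t_n\to\infty$ has a subsequence along which $(\log|\hm|)^{t_n}$ converges in $L^1_{\rm loc}$ to a subharmonic function. The set $\cF$ of these limits is compact in $L^1_{\rm loc}$ and invariant under $u\mapsto u^t$. Each $u\in\cF$ satisfies $u\le H_K$ and $u(0)=0$, and is harmonic outside $\Gamma(A_{\hm})$.

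\begin{remark}\label{sd}
Let $N$ be convex and compact, $Q+N\subset Q$, and $u\ge H_K-H_N$ for all $u\in\cF$. Then (SD) holds. Indeed, suppose that the inequality in (SD) fails along $z_n\to\infty$. Passing to a subsequence of $t_n=|z_n|$, we obtain $u\in\cF$ and $b=\lim z_n/|z_n|$ such that $u\le H_K(b)-H_N(b)-\eps$ almost everywhere near $b$. The same then holds at $b$, a contradiction. In particular, (SD) always holds if $K=\{0\}$, since then $\cF=\{0\}$.
\end{remark}

\begin{lemma}\label{div}
Let $T_\mu$ be surjective, $u\in\cF$ and $M\in CC(Q+K)$. If $\varphi$ is a uniformly continuous subharmonic function in $\CC$ and $u+\varphi\le H_M$, then $\varphi\le H_L$ for some $L\in CC(Q)$.
\end{lemma}

\begin{proof}
We may assume $M\supset K$. Let $Y$ be the space of polynomials with the norms $\|\hm f\|_{M,\delta}$, $\delta>0$. By surjectivity, a bounded subset of $Y$ is pointwise bounded on $A(Q)$, hence equicontinuous. Lemma~\ref{dual}\,(ii) gives $L\in CC(Q)$, depending only on $M$, such that for every $\eps>0$ there are $\delta,C>0$ with
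\begin{equation}\label{apriori}
\|f\|_{L,\eps}\le C\|\hm f\|_{M,3\delta},\qquad f\in Y .
\end{equation}
This estimate extends to all entire functions of exponential type at most $\delta$, because their Taylor series converge in the norm $\|\cdot\|_{\{0\},2\delta}$.

We may assume that $\varphi$ is smooth and Lipschitz, by replacing it with a mollification minus an arbitrarily small constant. Fix $z_0\in\CC$ and $\eps>0$. Let $0\le\chi_0\le1$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\chi(z):=\chi_0(k^{-1}\log|z|)$. Then $\Delta(\chi\varphi)\ge-C/(k|z|)$, while $\Delta|z|=1/|z|$. So for large $k$ the Lipschitz function $\psi:=\chi\varphi+\delta|z|$ is subharmonic and $\chi(z_0)=1$. Moreover,
\[
u+\chi\varphi=\chi(u+\varphi)+(1-\chi)u\le H_M .
\]

Let $(\log|\hm|)^{t_n}\to u$. Lemma~\ref{horm}, applied to $t_n\psi(z/t_n)$, gives entire functions $f_n$ with
\[
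\log|f_n(t_nz_0)|=t_n\psi(z_0),\qquad\log|f_n(t_nz)|\le t_n\psi(z)+3\log(1+t_n|z-z_0|)+C .
\]
They have type at most $\delta$, and $\log\|\hm f_n\|_{M,3\delta}\le o(t_n)$. To see the latter, use Hartogs' lemma for $z$ in the support of $\chi$, and the finiteness of $\|\hm\|_{K,\delta}$ for other $z$. Now \eqref{apriori} gives $\varphi(z_0)\le\psi(z_0)\le H_L(z_0)+\eps|z_0|$.
\end{proof}

\begin{lemma}\label{slow}
If $T_\mu$ is surjective and $J_Q$ is finite on $A_{\hm}$, then $\hm$ satisfies {\rm(SD)}.
\end{lemma}

\begin{proof}
Let $u\in\cF$. We first show that $u=H_K$ on $\Gamma(A_{\hm})$. By the invariance of $\cF$, it suffices to consider points $a\in A_{\hm}$. Choose $w\in F_a$ with $I_Q(w,a)<\infty$, and put $G:=\{q\in\overline Q\,|\,|q-w|\le1\}$. The function $H_G$ is not harmonic near $a$. Otherwise $H_G(z)-\re(wz)$, which is nonnegative and vanishes at $a$, would vanish near $a$. Then $Q$ would lie in an angle with vertex $w$, with $\dist(w+i\bar as,Q)\ge c|s|$ for some $c>0$, and $I_Q(w,a)$ would be infinite.

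Suppose that $u(a)<H_K(a)$. Take a small disc centered at $a$, and let $\widetilde H$ be $H_G$ replaced by its Poisson integral in that disc. If the disc is small enough, then $u+s\widetilde H\le H_{K+sG}$ for all $s\in(0,1)$. By \eqref{shrink} and Lemma~\ref{div}, $s\widetilde H(a)\le H_Q(a)=H_G(a)$. As $s\to1$, this contradicts $\widetilde H(a)>H_G(a)$.

Next we show that $u$ is positively homogeneous. If $A_{\hm}$ is empty, then $u$ is linear. Otherwise $u$ is continuous, by the continuity principle \cite[Theorem~3.1.3]{Ran}, since its restriction to the support of its Riesz measure is continuous. From $u\le H_K$ and $u(0)=0$ we get
\begin{equation}\label{means}
\int_0^{2\pi}|u(re^{i\theta})|\,d\theta\le Cr,\qquad r>0,\ u\in\cF .
\end{equation}
Fix $t>0$ and put $U:=u-u^t$. In a component $\{0<\arg z-\theta_0<\alpha\}$ of $\CC\setminus\Gamma(A_{\hm})$, the function $U$ is harmonic with zero boundary values. Hence it equals $\sum_{n\ge1}c_nr^{n\pi/\alpha}\sin(n\pi(\theta-\theta_0)/\alpha)$ there. By \eqref{means}, $c_n=0$ unless $n\pi=\alpha$. Thus $U^t=U$, and $u-u^{t^k}=kU$ for all $k\in\mathbb N$. Applying \eqref{means} again gives $U=0$.

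Being homogeneous and subharmonic, $u$ is the support function of a convex compact set $K_u\subset K$. We claim that $K=K_u+N_u$ for some convex compact set $N_u$. This is clear if $K_u$ is a point. If $K_u$ is a segment, then both its normal directions lie in $A_{\hm}$, so $K$ is a segment on the same line. If $K_u$ has interior points, then each component of $\CC\setminus\Gamma(A_{\hm})$ has opening less than $\pi$, because $u$ is linear in it. By convexity $H_K\le u$ in each component, so $K=K_u$.

For $q\in Q$ and $n\in N_u$, apply Lemma~\ref{div} to $\varphi(z)=\re((q+n)z)$ and $M=q+K$. It gives $q+n\in Q$. The functions $H_{N_u}=H_K-u$, $u\in\cF$, have a common Lipschitz constant and form a compact set in $L^1_{\rm loc}$. Hence $\bigcup_uN_u$ is compact. Its convex hull $N$ satisfies the assumptions of Remark~\ref{sd}.
\end{proof}

\begin{lemma}\label{discs}
Let $\hm$ satisfy {\rm(SD)}. There are a convex compact set $N\ni0$ with $Q+N\subset Q$, and discs $B_j=\{|z-\lambda_j|<r_j\}$ with $r_j\ge1$ and $r_j=o(|\lambda_j|)$, such that for every $\eps>0$
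\begin{equation}\label{lower}
1/|\hm(z)|\le C_\eps\exp\big(H_N(z)-H_K(z)+\eps|z|\big)
\end{equation}
on all the circles $\partial B_j$ and outside $W:=\bigcup_jB_j$.
\end{lemma}

\begin{proof}
The set $\{n\,|\,Q+n\subset Q\}$ is a convex cone containing $0$. So we may assume that the set $N$ in (SD) contains $0$, and we may replace it by any larger multiple. For large $z$ there are $\rho=\rho(z)\ge1$, $\rho=o(|z|)$, and a point $z'$ such that $|z'-z|\le\rho$ and $\log|\hm(z')|\ge H_K(z)-H_N(z)-\rho$. On the disc $|\zeta-z'|\le6e\rho$ we have $\log|\hm(\zeta)|\le H_K(z)+o(|z|)$. By the minimum modulus theorem \cite[Ch.~I, Theorem~11]{Lev}, with an absolute constant $c\ge1$,
\[
\log|\hm(\zeta)|\ge H_K(z)-cH_N(z)-o(|z|)
\]
for $|\zeta-z'|\le3\rho$ outside discs whose diameters sum to less than $\rho$. So this estimate holds on the boundary of a disc $B(z)$ with center $z$ and radius in $[\rho,2\rho]$.

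Replace $N$ by $cN$ and put $B_j:=B(\lambda_j)$. For the finitely many small zeros, take any radii $r_j\ge1$ for which $\partial B_j$ contains no zeros. This gives \eqref{lower} on the circles. For large $z\notin W$, apply the minimum principle on the compact set $\overline{B(z)}\setminus W$. It contains no zeros, and its boundary lies on $\partial B(z)$ and the circles $\partial B_j$. On bounded parts of $\CC\setminus W$ the estimate is clear.
\end{proof}

\subsection{Main result}

\begin{theorem}
Let $Q\ne\CC$ be an arbitrary nonempty convex subset of $\CC$, let $K$ be a convex compact set, and let $\mu\in A(K)'\setminus\{0\}$. The following are equivalent:
\begin{itemize}
\item[(i)] $T_\mu:A(Q+K)\to A(Q)$ has a CLRI.
\item[(ii)] $T_\mu$ is surjective, and $A_{\hm}$ satisfies {\rm(G1)} and {\rm(G2)}.
\item[(iii)] $\hm$ satisfies {\rm(SD)}, and $A_{\hm}$ satisfies {\rm(G1)} and {\rm(G2)}.
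\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii): Surjectivity is clear. Let $\Lambda$ be as in Lemma~\ref{left}. For a zero $\lambda\ne0$ of $\hm$ put $f_\lambda(z):=\hm(z)/(z-\lambda)$. By the maximum principle, $\sup_\lambda\|f_\lambda\|_{K,\delta}<\infty$ for each $\delta>0$. For $h\in\cA_Q$ with $h(\lambda)=1$ put
\[
g_\lambda:=h-(z-\lambda)\Lambda(hf_\lambda).
\]
Then $g_\lambda(\lambda)=1$. The function $g_\lambda$ does not depend on $h$: two choices differ by $(z-\lambda)f$ with $f\in\cA_Q$, and $\Lambda((z-\lambda)ff_\lambda)=f$.

Given $L\in CC(Q)$, choose $L'\supset L$ in $CC(Q)$ such that $\Lambda:\cA_{L+K}\to\cA_{L'}$ is continuous. Given $\eps>0$, choose $\delta\in(0,\eps)$ with $\|\Lambda f\|_{L',\eps}\le C\|f\|_{L+K,2\delta}$. Take
\[
h(z):=e^{w(z-\lambda)}(z/\lambda)^n,\qquad n:=\lfloor\delta|\lambda|\rfloor,
\]
where $w\in L$ and $\re(w\lambda)=H_L(\lambda)$. Since $\log s\le s-1$, we have $\log\|h\|_{L,\delta}\le1-H_L(\lambda)-\delta|\lambda|$. Hence, with $C$ independent of $\lambda$,
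\[
\log|g_\lambda(z)|\le H_{L'}(z)+\eps|z|-H_L(\lambda)-\delta|\lambda|+\log(1+|z-\lambda|)+C .
\]
For $a\in A_{\hm}$, fix a sequence of zeros $\lambda\to\infty$ with $\lambda/|\lambda|\to a$. Let $u_a$ be the upper semicontinuous regularization of $\limsup|\lambda|^{-1}\log|g_\lambda(\lambda\bar az)|$ along this sequence. These functions satisfy condition (i) of Lemma~\ref{crit}, so (G1) and (G2) hold.

(ii)$\Rightarrow$(iii): This follows from Lemma~\ref{slow}.

(iii)$\Rightarrow$(i): We construct a map $\Lambda$ as in Lemma~\ref{left}. Suppose first that $\hm(z)=P(z)e^{\lambda z}$ with a polynomial $P$. Then (SD) gives $K\subset\lambda+N$, so $Q+K\subset Q+\lambda$. Let $\Lambda f$ be the quotient in the division of $e^{-\lambda z}f$ by $P$ with a polynomial remainder of degree less than $\deg P$. This map takes $\cA_M$ continuously into $\cA_L$, where $L=\conv((M-\lambda)\cup\{0\})\subset Q$.

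Now let $\hm$ have infinitely many zeros. Take $u_a$, $a\in A_{\hm}$, from Lemma~\ref{crit}\,(iii), and $N$, $B_j$, $W$ from Lemma~\ref{discs}. Since $H_Q$ is finite on $A_{\hm}$, we have $H_N=0$ there. Put $t_j:=\max(1,|\lambda_j|)$ and choose $a_j\in A_{\hm}$ with $\lambda_j-t_ja_j=o(t_j)$. The functions $\varphi_j(z):=t_ju_{a_j}(z/t_j)$ have a common Lipschitz constant, and $\varphi_j(\lambda_j)=o(t_j)$.

Let $g$ be given by Lemma~\ref{horm} for $\varphi_j$ and $\lambda_j$, and let $z_k$ be its zeros in $|z-\lambda_j|<2r_j$, counted with multiplicity. Put
\[
g_j(z):=g(z)\prod_k\frac{\lambda_j-z_k}{z-z_k}.
\]
Then $g_j(\lambda_j)=1$, and $|g_j|\le|g|$ for $|z-\lambda_j|\ge4r_j$. By the maximum principle, $\log|g_j|\le Cr_j$ for $|z-\lambda_j|\le4r_j$. Since $g_j$ has no zeros in $|z-\lambda_j|<2r_j$, Harnack's inequality gives $\log|g_j|\ge-2Cr_j$ on $\overline{B_j}$. Thus, uniformly in $z\in\CC$ and $\zeta\in\overline{B_j}$,
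\begin{equation}\label{ratio}
\log|g_j(z)/g_j(\zeta)|\le\varphi_j(z)+3\log(1+|z|)+o(t_j).
\end{equation}

The sets $\Omega_j:=B_j\setminus\bigcup_{i<j}\overline{B_i}$ are disjoint. They cover all points of $W$ off the circles $\partial B_i$, and in particular all zeros of $\hm$. Since $j=O(t_j)$, the length of $\partial\Omega_j$ is $O(t_j^2)$. For $f\in\cA_{Q+K}$ and $z$ off the circles, put
\begin{equation}\label{formula}
\Lambda f(z):=\mathbf 1_{\CC\setminus W}(z)\frac{f(z)}{\hm(z)}+\sum_{j}\frac1{2\pi i}\int_{\partial\Omega_j}\frac{f(\zeta)\,g_j(z)}{\hm(\zeta)\,g_j(\zeta)}\,\frac{d\zeta}{\zeta-z}.
\end{equation}

Let $f\in\cA_M$, $M\in CC(Q+K)$. Choose $L$ for $M$, and then $\delta\le\eps$ for a given $\eps>0$, as in Lemma~\ref{crit}\,(iii). On $\partial\Omega_j$ we have $\zeta=t_ja_j+o(t_j)$, so by \eqref{lower}
\[
|f(\zeta)/\hm(\zeta)|\le\|f\|_{M,\delta/2}\exp\big(t_j(H_M(a_j)-H_K(a_j)+\delta/2)+o(t_j)\big).
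\]
Together with \eqref{ratio} and the estimate for $u_{a_j}$, this bounds the modulus of the $j$-th term of the series by
\begin{equation}\label{term}
C\|f\|_{M,\delta/2}\,e^{H_L(z)+2\eps|z|}\,e^{-\delta t_j/4}\int_{\partial\Omega_j}\frac{|d\zeta|}{|\zeta-z|}.
\end{equation}
So on every bounded set the series converges uniformly once finitely many terms are removed.

Let $P_j$ be the sum of the principal parts of $f/(\hm g_j)$ in $\Omega_j$. By the residue theorem, the $j$-th term equals $\mathbf 1_{\Omega_j}f/\hm-g_jP_j$. Hence
\[
\Lambda f=f/\hm-\sum_jg_jP_j .
\]
All poles cancel here, so $\Lambda f$ extends to an entire function. If $f/\hm$ is entire, then all $P_j$ vanish and $\Lambda f=f/\hm$.

The mean value of the integral in \eqref{term} over any disc of radius $1$ is $O(t_j^2)$. Averaging \eqref{formula} over such discs, and using \eqref{lower} for its first term, we get
\[
|\Lambda f(z)|\le C\|f\|_{M,\delta/2}\,e^{\Phi(z)+2\eps|z|},\qquad\Phi:=\max(H_L,\ H_{M+N}-H_K).
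\]
The indicator of $\Lambda f$ is therefore at most $\Phi$. By P\'olya's theorem $\Lambda f\in\cA_{L^*}$, where $L^*$ is the convex compact set $\{w\,|\,\re(wb)\le\Phi(b)\text{ for all }b\in S\}$. By the closed graph theorem, $\Lambda:\cA_M\to\cA_{L^*}$ is continuous.

It remains to show that $L^*\subset Q$. Let $w\notin Q$. There is a line through $w$ that bounds a closed half-plane containing $Q$, and the part of $Q$ on this line lies on one side of $w$. Hence, for one of the orders of Remark~\ref{elem}\,(iii), all $q\in Q$ satisfy $q\prec w$. Since $L\subset Q$ and $M+N\subset Q+K$, we get $p(L)\prec w$ and $p(M+N)\prec p(w+K)$. By \eqref{lex}, $\Phi(b_\theta)<\re(wb_\theta)$ for small $\theta>0$. So $w\notin L^*$.
\end{proof}

We now compare Theorem~1 with the conformal criteria. For a convex domain $G\ne\CC$, take a conformal map of $\{|z|<1\}$ onto $G$. For a convex compact set $G$ with interior points, take a conformal map of $\{|z|>1\}$ onto $\CC\setminus G$ that fixes $\infty$. In both cases let $H_r$ be the support function of the image of the circle $|z|=r$, and put
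\[
D_G(a):=\lim_{r\to1}\frac{H_r(a)-H_G(a)}{r-1}\in[0,+\infty],\qquad a\in S .
\]
For $K=\{0\}$, a nonzero operator $T_\mu$ on $A(G)$ has a CLRI if and only if $D_G$ is bounded on $A_{\hm}$ in the first case \cite{Mo92}, \cite{Mo94}, and if and only if $1/D_G$ is bounded on $A_{\hm}$ in the second \cite{MM97}.

Say that $Q$ has \emph{whole faces} if each $F_a$ is either contained in $Q$ or disjoint from $Q$. Open sets, closed sets and, by \cite[Lemma~2.1]{MK1}, all sets considered in \cite{MK2} have this property.

\begin{corollary}
Let $Q\ne\CC$ have interior points and whole faces, and let $T_\mu$ be surjective.

{\rm(I)} $T_\mu$ has a CLRI if and only if $D_{\inte Q}$ is bounded on $A_{\hm}$. If $Q$ is bounded, this is also equivalent to the boundedness of $1/D_{\overline Q}$ on $A_{\hm}$.

{\rm(II)} Let $\omega$ be compact and nonempty. Let $\Pi\supset\omega$ be an open half-plane such that $G:=\overline{Q\cap\Pi}$ is bounded. If $T_\mu$ has a CLRI, then $1/D_G$ is bounded on a neighborhood of $A_{\hm}\cap S_\omega$ in $A_{\hm}$.

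In particular, the sufficient condition {\rm(iii)} of \cite[Theorem~1]{MK2} is necessary.
\end{corollary}

\begin{proof}
Every nonempty compact set $\Theta\subset S$ is the set of limit points of a sequence $b_j\in S$. It equals $A_{\widehat\nu}$ for the function $\widehat\nu(z)=\prod_j(1-2^{-j}z/b_j)$, which has exponential type zero. For sets with whole faces, (G2) holds by Remark~\ref{elem}\,(i). So Theorem~1, Remark~\ref{sd} and the criteria just quoted give the following: $J_G$ is bounded on $\Theta$ if and only if $D_G$ (for a domain $G$) or $1/D_G$ (for a compact set $G$) is bounded on $\Theta$.

(I): Here $F_a^*=F_a$ for all $a$, so $J_Q=J_{\inte Q}=J_{\overline Q}$. Apply Theorem~1.

(II): Choose $w_a\in F_a$, $a\in A_{\hm}$, with $|w_a|+I_Q(w_a,a)$ bounded. As $a$ approaches the compact set $S_\omega$, all limit points of $w_a$ lie in $\omega$. So there are $r\in(0,1)$ and a compact neighborhood $\Theta$ of $A_{\hm}\cap S_\omega$ in $A_{\hm}$ such that $\{|z-w_a|\le r\}\subset\Pi$ for $a\in\Theta$. By Remark~\ref{elem}\,(ii), $I_G(w_a,a)\le I_Q(w_a,a)+2\log(1/r)$ for these $a$. Hence $J_G$, and with it $1/D_G$, is bounded on $\Theta$.
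\end{proof}

\begin{corollary}
Let $K=\{0\}$. For a convex set $Q\ne\CC$ the following are equivalent:
\begin{itemize}
\item[(i)] Every nonzero operator $T_\mu:A(Q)\to A(Q)$ has a CLRI.
\item[(ii)] $Q$ is bounded and has whole faces, and $J_Q$ is bounded on $S$.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem~1 and Remark~\ref{sd}, (i) holds exactly when $\Theta=S$ satisfies (G1) and (G2). In that case all faces are nonempty, so $Q$ is bounded. For bounded $Q$, each endpoint of $F_a$ is a limit of points of faces $F_{a_n}$, where $a_n\to a$ from the corresponding side. So (G2) for $\Theta=S$ means that $Q$ has whole faces.
\end{proof}

\begin{remark}
In these examples $K=\{0\}$ and $\mu\ne0$.

(i) Let $Q$ be the union of an open disc and an arbitrary subset of its boundary. Then every $T_\mu$ has a CLRI.

(ii) Let $Q=\{z\,|\,\dist(z,[-1,1])<1\}\cup\{i\}$. The function $J_Q$ is bounded on $S$, and $T_\mu$ has a CLRI if and only if $-i$ is not an accumulation point of $A_{\hm}$. So (G2) cannot be dropped.

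(iii) Let $Q$ be an open square together with one vertex. Let $A_{\hm}=\{a\}$, where $F_a$ is a side ending at that vertex. Then $J_Q(a)=\infty$, so $T_\mu$ has no CLRI on $A(Q)$. It has one for both the open and the closed square. So $F_a^*$ cannot be replaced by $F_a$.

(iv) Let $Q\subset\mathbb R$ be a nondegenerate interval of any kind. Then $T_\mu$ has a CLRI if and only if $A_{\hm}\subset\{i,-i\}$, in agreement with \cite{La}.
\end{remark}

\end{document}
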